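\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,framed,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\FOunC}{\ensuremath{\mathsf{FOC}_1}}
\newcommand{\Pred}{\mathsf{P}}
\newcommand{\Count}[2]{\#{#1}.{#2}}
\newcommand{\deff}{\coloneqq}
\newcommand{\Learn}{\textup{\textsc{Learn-with-Precomputation}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\free}{free}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Learning Aggregate Queries without Locality Theorems}
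\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Counting terms of the logic \FOunC\ describe integer-valued classifiers on the
  tuples of a database. Van Bergerem and Schweikardt (ICDT~2025) proved that such
  classifiers can be learned in time polynomial in the degree of the database and the
  number of examples, after a precomputation that is linear in the size of the database
  and polynomial in its degree. Their proof combines a localisation theorem for \FOunC,
  the Feferman--Vaught Theorem, and an induction over distance patterns.

  We give a short, self-contained proof that needs none of the three. It also yields a
  slightly stronger result: the precomputation adds no relations to the database, and
  the whole index structure is a table with a constant number of entries.
\end{abstract}

\section{Introduction}
\label{sec:intro}

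We consider the task of fitting an aggregate query to labelled examples. The examples are
$k$-tuples from a database $\A$, and the labels are integers. A \emph{hypothesis} is given
by a counting term $t(\bar x,\bar y)$ of the logic \FOunC~\cite{GS18} and a tuple $\bar w$
of database elements, the \emph{parameters}. It labels a tuple $\bar v$ with the value
$t^\A[\bar v,\bar w]$. The learner may index the database before the examples arrive.
Afterwards, it has to find a hypothesis that reproduces all given labels, and it may
explore the database only by walking from the examples to neighbouring elements.

The obstacle is that the right parameters may lie far from every example, where the
learner cannot find them. The following example shows how to do without them.

\begin{example}
  \label{ex:films}
  Let $F(z)$ say that $z$ is a film, and let $E(x,z)$ say that person $x$ has seen $z$.
  The number of films that are new to both $x$ and $y$ is
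  \[
    t(x,y) \deff \Count{(z)}{\bigl(F(z)\land\neg E(x,z)\land\neg E(y,z)\bigr)}.
  \]
  Reading $\neg E$ as $1-E$ and multiplying out turns $t$ into
  \begin{align*}
    \Count{(z)}{F(z)}
    &- \Count{(z)}{\bigl(F(z)\land E(x,z)\bigr)}
     - \Count{(z)}{\bigl(F(z)\land E(y,z)\bigr)}\\
    &+ \Count{(z)}{\bigl(F(z)\land E(x,z)\land E(y,z)\bigr)}.
  \end{align*}
  The first count can be precomputed, and the other three can be evaluated by inspecting
  neighbours. Now let the parameter assigned to $y$ have distance greater than $2$ from
  all examples. On the examples, the fourth count is then $0$, and the third is a fixed
  number between $0$ and the degree of the database. So the learner can try all values
  of this number instead of looking for the parameter.
\end{example}

Van Bergerem and Schweikardt~\cite[Theorem~3.1]{vBS25} proved that all \FOunC-terms can be
learned along these lines. For a database of size $n$ and degree $d$, their algorithm
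builds an index in time $d^{\bigO(1)}\cdot n$ and then handles $s$ examples in time
$(s+d)^{\bigO(1)}$. Most of their work goes into decomposing an arbitrary term. They first
invoke the localisation theorem for \FOunC~\cite{GS18}, which rests on Gaifman's
Theorem~\cite{Gaifman} and expands the database by new relations. They then split each
count according to the pattern of distances between its variables. Finally, they proceed
by induction on the number of connected components of the pattern, applying the
Feferman--Vaught Theorem~\cite{FV} in every step.

\paragraph*{Our contribution}
We prove the theorem of~\cite{vBS25} from the definitions. A single induction on the syntax
of \FOunC\ replaces all three steps, including the theorems they invoke.

The simplification comes from asking less of the building blocks. We call a formula
\emph{basic} if it can be evaluated quickly and holds only when its free variables are
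close to each other. It need not be first-order or local, and it need not prescribe a
distance pattern. We show that every formula is equivalent to a Boolean combination of
basic formulas. Numerical predicates then require no translation at all, because in \FOunC\
they have at most one free variable. Counting is handled by multiplying out, just as in
Example~\ref{ex:films}. Only the existential quantifier calls for a further argument, which
takes about a page. As a by-product, the database is never expanded.

\paragraph*{Organisation}
Section~\ref{sec:prelim} recalls the logic. Section~\ref{sec:learning} states the learning
problem and the theorem, and it derives the theorem from a decomposition lemma. That lemma
is proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} contains closing
remarks.

\paragraph*{Related work}
The logical learning framework goes back to Grohe and Tur\'an~\cite{GT04}. Grohe and
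Ritzert~\cite{GR17} introduced local access and the strategy of searching for parameters
near the examples. Their results on Boolean classifiers were extended to counting and
weight aggregation in~\cite{vB25,vBS21}. The logic \FOunC\ is a fragment of the counting
logic of Kuske and Schweikardt~\cite{KS17}.

The idea of trading distant parameters for small integers is due to~\cite{vBS25}, and the
search in Section~\ref{sec:learning} is a streamlined form of the one given there. Our
basic terms are a relaxation of the connected local terms of Grohe and
Schweikardt~\cite{GS18}. Removing negations by inclusion--exclusion and then factoring a
count over connected components is a standard technique. Durand, Schweikardt, and
Segoufin~\cite{DSS} use it for quantifier-free queries on databases of low degree.

Detecting a distant witness by means of scattered sets, as we do in Case~2 of
Lemma~\ref{lem:exists}, is Gaifman's idea~\cite{Gaifman}. Rank-preserving versions of his
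theorem were recently proved by Grohe and Schweikardt~\cite{GS26} and by Dreier and
Toru\'nczyk~\cite{DT26}. The latter proof is the closest to ours, as it rewrites formulas
and uses a very similar dichotomy for distant witnesses. It also relies on a separation
lemma and a covering argument, which we do not need.

Subsequent work on counting terms treats PAC learning~\cite{vBLS26} and query
answering~\cite{vBS26} on nowhere dense classes and their subclasses. Classes of
polylogarithmic degree need not be nowhere dense, and we know of no earlier proof of the
learning theorem other than the one in~\cite{vBS25}.

\section{Preliminaries}
\label{sec:prelim}

The setting is that of~\cite{vBS25}. We write $[m,n]$ for the set of integers $i$ with
$m\leq i\leq n$, and we abbreviate $[1,n]$ to $[n]$.

\paragraph*{Structures and distances}
A \emph{signature} $\sigma$ consists of finitely many relation symbols, possibly of
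arity~$0$. A \emph{$\sigma$-structure} $\A$ interprets them by relations on a finite
non-empty universe $A$, and its \emph{size} is $n\deff|A|$. Two distinct elements are
\emph{neighbours} if they occur together in a tuple of some relation. Degree and distance
refer to the resulting graph, the \emph{Gaifman graph}. Throughout, $d$ is the maximum of
$2$ and the degree of $\A$, so that bounds of the form $d^{\bigO(1)}$ absorb constants.

The ball $N_r(\bar a)$ consists of the elements at distance at most $r$ from some entry of
$\bar a$. For a single element $a$, we have $|N_r(a)|\leq 1+d+\dots+d^r\leq d^{r+1}$.

\paragraph*{First-order logic with counting \FOunC}
Fix a finite collection of \emph{numerical predicates}, each of which is a relation on
$\ZZ$. Formulas and terms of $\FOunC[\sigma]$ are generated as follows.
\begin{enumerate}[label=(\arabic*)]
  \item The atoms $x{=}y$ and $R(\bar x)$ with $R\in\sigma$ are formulas. Formulas are
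    closed under $\neg$, $\lor$, and $\exists z$, with the usual meaning.
  \item For a formula $\phi$ and a possibly empty tuple $\bar z$ of distinct variables,
    $\Count{\bar z}{\phi}$ is a term. It binds $\bar z$, and its value is the number of
    assignments to $\bar z$ that satisfy $\phi$.
  \item Integers are terms, and terms are closed under $+$ and $\cdot$.
  \item For an $m$-ary numerical predicate $\Pred$ and terms $t_1,\dots,t_m$ that have
    \emph{at most one free variable in total}, $\Pred(t_1,\dots,t_m)$ is a formula. It
    holds if the tuple of values of the terms belongs to $\Pred$.
\end{enumerate}
Formulas and terms are jointly called \emph{expressions}, and formulas take the values $0$
and $1$. Two expressions are \emph{equivalent} ($\equiv$) if their values agree in all
structures under all assignments. The set of free variables of $\xi$ is $\free(\xi)$. The
\emph{size} of $\xi$ is its length as a string, with every integer and every variable
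counted as one symbol. We use $\land$ as the usual abbreviation. For $r\in\NN$, we write
$\dist(x,y)\leq r$ for a first-order formula with free variables $x$ and $y$ that expresses
this distance bound.

\paragraph*{Hypotheses}
Fix tuples of variables $\bar x=(x_1,\dots,x_k)$ and $\bar y=(y_1,\dots,y_\ell)$. We write
$t(\bar x,\bar y)$ for a term whose free variables are among these. Together with
$\bar w\in A^\ell$, such a term defines the hypothesis
$h^\A_{t,\bar w}\colon A^k\to\ZZ$, $\bar v\mapsto t^\A[\bar v,\bar w]$. A hypothesis $h$ is
\emph{consistent} with $S\subseteq A^k\times\ZZ$ if $h(\bar v)=\lambda$ whenever
$(\bar v,\lambda)\in S$.

\section{Learning \texorpdfstring{\FOunC}{FOC1}-Definable Aggregate Queries}
\label{sec:learning}

For signatures $\sigma\subseteq\sigma'$ and sets $T\subseteq\FOunC[\sigma]$ and
$T'\subseteq\FOunC[\sigma']$ of terms $t(\bar x,\bar y)$, the problem posed
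in~\cite{vBS25} reads as follows.

\begin{framed}
  \noindent $\Learn(k,\ell,T,T')$

  \noindent\textbf{Precomputation:} From a $\sigma$-structure $\A$, produce an expansion
  $\A'$ of $\A$ to the signature $\sigma'$, and a lookup table of size independent of $\A$.

  \noindent\textbf{Input:} A set $S\subseteq A^k\times\ZZ$ of labelled examples.

  \noindent\textbf{Task:} Find $t'\in T'$ and $\bar w'\in A^\ell$ for which
  $h^{\A'}_{t',\bar w'}$ is consistent with $S$. Rejecting is allowed only if no
  $h^\A_{t,\bar w}$ with $t\in T$ and $\bar w\in A^\ell$ is consistent with $S$.
\end{framed}

As in~\cite{vBS25}, algorithms run on a RAM with uniform cost, and numerical predicates are
decided by constant-time oracles. An algorithm with \emph{local access} starts from the
elements in its input. For elements it already holds, it can test membership in a relation
in constant time, and it can list their neighbours in constant time per neighbour. The
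precomputation may, in addition, iterate over the universe.

\begin{theorem}
  \label{thm:main}
  Fix a signature $\sigma$, numbers $k\geq1$ and $\ell,q\geq0$, and a finite set
  $I\subseteq\ZZ$. Let $T$ consist of the $\FOunC[\sigma]$-terms $t(\bar x,\bar y)$ of size
  at most $q$ in which all integers belong to $I$.

  There is a $q'\in\NN$ with the following property. Let $\sigma'\deff\sigma$, and let $T'$
  consist of all $\FOunC[\sigma]$-terms $t'(\bar x,\bar y)$ of size at most $q'$. Then
  $\Learn(k,\ell,T,T')$ is solved by an algorithm for which
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item the precomputation takes time $d^{\bigO(1)}\cdot n$,
    \item a set of $s$ examples is processed in time $(s+d)^{\bigO(1)}$, and
    \item the returned hypothesis can be evaluated on any given tuple in time
      $d^{\bigO(1)}$.
  \end{enumerate}
  In \textup{(b)} and \textup{(c)}, only the lookup table and local access to $\A$ are used.
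\end{theorem}

This is \cite[Theorem~3.1]{vBS25}, except that the original statement permits $\sigma'$ to
contain additional symbols of arity at most $1$. Our proof is based on the following
notions.

\begin{definition}
  \label{def:basic}
  An expression $\xi$ is \emph{fast} if there are two algorithms as follows. The first
  computes from $\A$ a table of $\bigO(1)$ integers in time $d^{\bigO(1)}\cdot n$. The
  second receives values for $\free(\xi)$ and computes the value of $\xi$ in time
  $d^{\bigO(1)}$, using the table and local access to $\A$. The constants depend only on
  $\xi$ and $\sigma$.

  A formula is \emph{$r$-tight} if, in every structure and under every satisfying
  assignment, the values of any two of its free variables have distance at most $r$.
  A \emph{basic formula} is a fast formula that is $r$-tight for some $r\in\NN$.
  A \emph{basic term} is a term $\Count{\bar z}{\beta}$ where $\beta$ is a basic formula
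  in which all variables of $\bar z$ are free.
\end{definition}

Applying Boolean connectives, $+$, $\cdot$, or a numerical predicate to fast expressions
gives a fast expression, since we can concatenate the tables. The next lemma covers
counting.

\begin{lemma}
  \label{lem:basic}
  Let $b=\Count{\bar z}{\beta}$ be a basic term, where $\beta$ is $r$-tight. Then $b$ is
  fast. If $b$ has a free variable, then all its values lie in $[0,d^{(r+1)|\bar z|}]$.
\end{lemma}

\begin{proof}
  Once a free variable of $\beta$ has been given a value $a$, every satisfying assignment
  maps all of $\bar z$ into $N_r(a)$. This leaves at most $d^{(r+1)|\bar z|}$ possibilities
  for $\bar z$. With local access and the table for $\beta$, we can list and test them in
  time $d^{\bigO(1)}$. If $b$ has a free variable, this proves both statements.

  Otherwise, we precompute the value of $b$ and store it. If $\bar z$ is empty, this is one
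  evaluation of $\beta$. If not, we let the first variable of $\bar z$ range over all
  $a\in A$, count as above, and add up the $n$ results.
\end{proof}

A \emph{polynomial} in terms $b_1,\dots,b_m$ is a term built from them and from integers by
$+$ and $\cdot$. The decomposition in Example~\ref{ex:films} generalises as follows.

\begin{lemma}
  \label{lem:main}
  Every $\FOunC[\sigma]$-term $t$ is equivalent to a polynomial $\hat t$ in basic
  $\FOunC[\sigma]$-terms with $\free(\hat t)\subseteq\free(t)$.
\end{lemma}

We postpone the proof to Section~\ref{sec:proof} and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Up to renaming bound variables, $T$ is finite, so we treat it as a finite set. For each
  $t\in T$, fix a polynomial $\hat t$ as in Lemma~\ref{lem:main}. Let $q'\geq1$ bound the
  sizes of these polynomials, and let $B$ be the finite set of basic terms from which they
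  are built. Choose $r,c\in\NN$ such that, for every $\Count{\bar z}{\beta}$ in $B$, the
  formula $\beta$ is $r$-tight and $(r+1)|\bar z|\leq c$.

  The lookup table consists of $d$ and of the tables that Lemma~\ref{lem:basic} provides
  for the terms in $B$. This gives (a).

  A \emph{candidate} is a term obtained from some $\hat t$ by replacing some of its basic
  terms (possibly none) by integers from $[0,d^c]$. There are at most
  $|T|\cdot(d^c+2)^{|B|}=d^{\bigO(1)}$ candidates. They belong to $T'$, since integers have
  size $1$. By Lemma~\ref{lem:basic}, each can be evaluated in time $d^{\bigO(1)}$ with the
  lookup table and local access. We will return a candidate, so (c) holds.

  Given $S=\{(\bar v_1,\lambda_1),\dots,(\bar v_s,\lambda_s)\}$ with
  $s\geq1$,\footnote{For $S=\emptyset$, return the term $0$ with arbitrary parameters. One
  element of $A$ can be kept in the table for this purpose.} we compute
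  $N\deff N_r(\bar v_1,\dots,\bar v_s)$. For every candidate $t'$ and every
  $\bar w'\in N^\ell$, we test whether $h^\A_{t',\bar w'}$ is consistent with $S$. We return
  the first pair that passes, and we reject if none does. Since $|N|\leq sk\,d^{r+1}$, this
  gives (b). The following claim shows that we reject only when allowed to.

  \begin{claim}
    For all $t\in T$ and $\bar w\in A^\ell$, there are a candidate $t'$ and a tuple
    $\bar w'\in N^\ell$ with $(t')^\A[\bar v_i,\bar w']=t^\A[\bar v_i,\bar w]$ for all
    $i\in[s]$.
  \end{claim}

  To prove the claim, call the variable $y_j$ \emph{far} if $w_j\notin N$. Let $b$ be a
  basic term of $\hat t$ that has a far free variable. Then $b^\A[\bar v_i,\bar w]$ does not
  depend on $i$. Indeed, this is trivial if no variable of $\bar x$ is free in $b$.
  Otherwise, two free variables of $b$ have values at distance greater than $r$, and
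  tightness gives $b^\A[\bar v_i,\bar w]=0$ for all $i$.

  Replace every such $b$ in $\hat t$ by this common value, which lies in $[0,d^c]$ by
  Lemma~\ref{lem:basic}. The result is a candidate $t'$ with
  $(t')^\A[\bar v_i,\bar w]=t^\A[\bar v_i,\bar w]$ for all $i$. No far variable is free in
  $t'$. Hence we obtain $\bar w'$ by replacing the entries of $\bar w$ outside $N$ by any
  element of $N$. This proves the claim and the theorem.
\end{proof}

\section{Proof of Lemma~\ref{lem:main}}
\label{sec:proof}

We call a formula \emph{decomposable} if it is equivalent to a Boolean combination of basic
formulas, and we call a term \emph{decomposable} if it is equivalent to a polynomial in
basic terms. In both cases, no new free variables may appear. None of the rewritings below
introduces a free variable, so we will not mention this condition again. By
Lemma~\ref{lem:basic} and the remark preceding it, \emph{every decomposable expression is
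fast}.

We will show that all expressions are decomposable, using four rules.
\begin{enumerate}[label=(B\arabic*),leftmargin=*]
  \item\label{B1} Atoms, the formulas $\dist(x,y)\leq r$, and all fast formulas with at most
    one free variable are basic.
  \item\label{B2} If $\alpha$ and $\beta$ are basic and share a free variable, then
    $\alpha\land\beta$ is basic.
  \item\label{B3} If $\alpha$ and $\beta$ are basic and
    $\free(\beta)\subseteq\free(\alpha)$, then $\alpha\land\neg\beta$ is basic.
  \item\label{B4} If $\alpha$ is basic and $z\in\free(\alpha)$, then $\exists z\,\alpha$ is
    basic.
\end{enumerate}
For \ref{B1}, atoms are $1$-tight, $\dist(x,y)\leq r$ is $r$-tight, and both can be tested
by local access; with at most one free variable, tightness is trivial. Tightness in
\ref{B2} follows from the triangle inequality, and in \ref{B3} and \ref{B4} it is inherited
from $\alpha$. The formulas in \ref{B2} and \ref{B3} are Boolean combinations of fast
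formulas. The formula in \ref{B4} is fast because it says that the basic term
$\Count{(z)}{\alpha}$ is positive.

\begin{lemma}
  \label{lem:count}
  If the formula $\phi$ is decomposable, then so is the term $\Count{\bar z}{\phi}$.
\end{lemma}

\begin{proof}
  Write $\phi$ as a combination of basic formulas by $\neg$ and $\land$. Read $\neg\psi$ as
  $1-\psi$ and $\land$ as multiplication, and multiply out. This expresses the value of
  $\phi$ as an integer linear combination of conjunctions of basic formulas, where the
  empty conjunction has value $1$. Summation over $\bar z$ is linear, so we may assume that
  $\phi$ is one such conjunction.

  Add the conjunct $z{=}z$ for every $z$ in $\bar z$. As long as two conjuncts share a free
  variable, merge them by \ref{B2}. We end with basic formulas $\beta_1,\dots,\beta_m$ whose
  sets of free variables are pairwise disjoint. Let $\bar z_i$ consist of the variables of
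  $\bar z$ that are free in $\beta_i$. These tuples partition $\bar z$, and therefore
  \[
    \Count{\bar z}{\phi}\ \equiv\ \prod_{i\in[m]}\Count{\bar z_i}{\beta_i}.\qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lem:exists}
  If the formula $\phi$ is decomposable, then so is $\exists z\,\phi$.
\end{lemma}

\begin{proof}
  A \emph{guard for $z$} is a basic formula in which $z$ and at least one other variable
  are free.

  Put $\phi$ into disjunctive normal form over basic formulas, distribute $\exists z$ over
  the disjunction, and move the literals in which $z$ is not free out of the scope of the
  quantifier. Within each scope, use \ref{B2} and \ref{B3} to merge $z{=}z$, the positive
  literals, and the negative literals whose only free variable is $z$ into one basic
  formula $\alpha$. It remains to decompose formulas of the form
  \[
    \theta\ \deff\ \exists z\,(\alpha\land\neg\beta_1\land\dots\land\neg\beta_m),
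  \]
  where $z\in\free(\alpha)$ and $\beta_1,\dots,\beta_m$ are guards for $z$. By \ref{B4}, we
  may assume $m\geq1$.

  \medskip
  \noindent\textbf{Case 1: $\alpha$ has a free variable $x\neq z$.}
  For $i\in[m]$ and $J\subseteq[m]$, let
  \[
    \chi_i\deff\exists z\,(\alpha\land\beta_i)
    \qquad\text{and}\qquad
    \alpha_J\deff\Bigl(\alpha\land\bigwedge_{i\in J}\chi_i\Bigr)
      \land\bigwedge_{i\in J}\neg\beta_i .
  \]
  Each $\chi_i$ is basic by \ref{B2} and \ref{B4}. The bracketed part of $\alpha_J$ is basic
  by \ref{B2}, since $x$ is free in all its conjuncts. Its free variables include those of
  $\beta_i$ for all $i\in J$. Thus $\alpha_J$ is basic by \ref{B3}, and
  $\exists z\,\alpha_J$ is basic by \ref{B4}. Now $\theta$ is decomposable because
  \[
    \theta\ \equiv\ \bigvee_{J\subseteq[m]}
      \Bigl((\exists z\,\alpha_J)\land\bigwedge_{i\in[m]\setminus J}\neg\chi_i\Bigr).
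  \]
  From left to right, take $J\deff\{i:\chi_i\text{ holds}\}$. From right to left, a witness
  for $\exists z\,\alpha_J$ satisfies $\alpha$ and all $\neg\beta_i$ with $i\in J$. It also
  satisfies $\neg\beta_i$ for $i\notin J$, as otherwise $\chi_i$ would hold.

  \medskip
  Case~1 has the following consequence, for every variable $u$.
  \begin{enumerate}[label=($*$)]
    \item\label{star} If $\kappa$ is a disjunction of guards for $u$ and $\psi$ is
      decomposable, then $\exists u\,(\kappa\land\psi)$ is decomposable.
  \end{enumerate}
  Indeed, $\kappa\land\psi$ has a disjunctive normal form in which every disjunct contains
  one of the guards as a positive literal. The reduction above then leads to Case~1 only.

  \medskip
  \noindent\textbf{Case 2: $z$ is the only free variable of $\alpha$.}
  Let $\kappa\deff\beta_1\lor\dots\lor\beta_m$, and choose $r$ such that every $\beta_i$ is
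  $r$-tight. Call a set \emph{scattered} if its elements have pairwise distance greater
  than $2r$.

  Fix a structure and values for $\free(\theta)$. Let $W$ and $K$ be the sets of values of
  $z$ that satisfy $\alpha$ and $\kappa$, respectively, so that $\theta$ says
  $W\not\subseteq K$. Each $\beta_i$ confines $z$ to the ball of radius $r$ around the value
  of another variable. Hence a scattered subset of $K$ has at most $m$ elements. We claim
  that $W\not\subseteq K$ if and only if
  \begin{enumerate}[label=(\roman*)]
    \item some element of $W\setminus K$ is within distance $2r$ of an element of $K$, or
    \item for some $j\in[m+1]$, there is a scattered set of size $j$ in $W$, but none in
      $W\cap K$.
  \end{enumerate}
  Both conditions are false if $W\subseteq K$. Conversely, let $a\in W\setminus K$, and
  suppose that (i) fails. Let $X$ be a largest scattered subset of $W\cap K$, possibly
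  empty. Then $X\cup\{a\}$ is a scattered subset of $W$, so (ii) holds with
  $j=|X|+1\leq m+1$.

  It remains to express (i) and (ii) by decomposable formulas. Let $u,u_1,\dots,u_{m+1}$ be
  fresh variables. We write $\alpha(u)$ and $\kappa(u)$ for the results of renaming the free
  variable $z$ to $u$; such a renaming keeps basic formulas basic. Condition (i) is
  expressed by
  \[
    \exists u\,\Bigl(\kappa(u)\land
      \exists z\,\bigl(\dist(u,z)\leq2r\,\land\,\alpha\land\neg\kappa\bigr)\Bigr),
  \]
  which is decomposable by two applications of \ref{star}. For (ii), consider the
  decomposable formula
  \[
    \rho_j\deff\bigwedge_{i\in[j]}\alpha(u_i)\ \land
      \bigwedge_{1\leq i<i'\leq j}\neg\bigl(\dist(u_i,u_{i'})\leq2r\bigr).
  \]
  The sentence $\exists u_1\cdots\exists u_j\,\rho_j$ says that $W$ contains a scattered set
  of size $j$. It holds precisely when $\Count{(u_1,\dots,u_j)}{\rho_j}$ is positive. This
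  term is decomposable by Lemma~\ref{lem:count}, so the sentence is fast, and hence basic by
  \ref{B1}. Finally,
  \[
    \exists u_1\,\Bigl(\kappa(u_1)\land\exists u_2\,\bigl(\kappa(u_2)\land\cdots\land
      \exists u_j\,(\kappa(u_j)\land\rho_j)\cdots\bigr)\Bigr)
  \]
  says that $W\cap K$ contains a scattered set of size $j$. It is decomposable by $j$
  applications of \ref{star}. Since $\theta$ is equivalent to a Boolean combination of these
  formulas, it is decomposable.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
  We show by structural induction that every $\FOunC[\sigma]$-expression is decomposable.
  Atoms are basic by \ref{B1}, and there is nothing to prove for integers, $\neg$, $\lor$,
  $+$, and $\cdot$. Lemmas~\ref{lem:count} and~\ref{lem:exists} handle $\#$ and $\exists$.
  In a formula $\Pred(t_1,\dots,t_m)$, the terms $t_i$ are decomposable by induction, and
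  hence fast. So the formula itself is fast. It has at most one free variable, and it is
  therefore basic by \ref{B1}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have derived the learning theorem of~\cite{vBS25} from one fact: every \FOunC-term is a
polynomial in counts of tight, quickly testable formulas. Proving this fact directly avoids
the general locality theorems, and it shows that a table of constant size suffices as the
index structure.

The restriction on numerical predicates in \FOunC\ was used only in the last sentence of
the proof. This makes the argument easy to adapt. For instance, the clique-guarded logic
$\mathsf{cgFOC}$ of~\cite{vBLS26} allows $\Pred(t_1,\dots,t_m)$ to have several free
variables, provided that it is conjoined with relational atoms such that any two of these
variables occur together in one of the atoms. If the $t_i$ are fast, then the conjunction of
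$\Pred(t_1,\dots,t_m)$ with those atoms that share a free variable with it is fast and
$3$-tight. The remaining atoms are basic. Hence Lemma~\ref{lem:main} and
Theorem~\ref{thm:main} also hold with $\mathsf{cgFOC}$ in place of \FOunC.

Our proof does not settle the question, raised in~\cite{vBS25}, whether the theorem extends
to weight aggregation~\cite{vBS21}. A sum of weights around a distant parameter need not
come from a set of $d^{\bigO(1)}$ values, so the search over candidates would have to be
replaced.

\end{document}
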